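\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\em Proof.} }{\hfill$\square$\medskip}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{On the number of faces of the integer hull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integer hull of a polytope is the convex hull of its integer points.
Let the polytope be given by $m$ inequalities in a fixed number $n$ of variables.
We prove that the maximum number of facets of its integer hull is
$m^{\frac{n^2}{4}-\frac{n}{8}\log_2 n+O(n)}$, up to a factor polylogarithmic in the coefficients.
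Both the lower and the upper bound are new, and we obtain similar estimates for faces of every dimension.
In particular, the obvious exponent $(j+1)\lfloor n/2\rfloor$ for the number of $j$-dimensional faces is attained
when $j+1\le\sqrt{n/14}$ and is not attained when $j+1>32\sqrt n$.
\end{abstract}

\section{Introduction}

Let $P=\{x\in\RR^n:~Ax\le b\}$ be a polytope, where $A\in\ZZ^{m\times n}$, $b\in\ZZ^m$,
and all entries of $A$ and $b$ are at most $\gamma\ge2$ in absolute value.
The polytope $P_I=\conv(P\cap\ZZ^n)$ is called the {\em integer hull} of $P$.
Its facets are the inequalities that turn an integer program over $P$ into a linear one.
We ask how large the number $f_j(P_I)$ of its $j$-dimensional faces can be when $n$ is fixed.

For vertices the answer is known.
Upper bounds were obtained in \cite{Shevchenko1981}, \cite{HayesLarman1983}, \cite{CHKM1992},
and lower bounds in \cite{Veselov1984}, \cite{BHL1992}.
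Chirkov \cite{Chirkov1997}, \cite{Chirkov1996} proved that $f_0(P_I)=O(m^{\lfloor n/2\rfloor}\log^{n-1}\gamma)$
and that neither exponent can be lowered.
Chirkov and Zolotykh \cite{ChirkovZolotykh} extended the upper bound to {\em irreducible} points,
that is, integer points of $P$ that are not midpoints of two others.

For faces of higher dimension, the standard estimates are derived from the one for vertices.
A $j$-dimensional face is determined by $j+1$ vertices, and a polytope with $v$ vertices has
$O(v^{\lfloor n/2\rfloor})$ faces \cite{McMullen1970}. So the number of facets of $P_I$ is
\begin{equation}
O\bigl(m^{\lfloor n/2\rfloor^2}\log^{(n-1)\lfloor n/2\rfloor}\gamma\bigr).
\label{eq:classical}
\end{equation}
Zolotykh's survey \cite{Zolotykh2006} ends with the question of whether (\ref{eq:classical}) is attainable.
Recently Chirkov, Veselov, Gribanov, Malyshev and Zolotykh \cite{CVGMZ2026} lowered the power of the logarithm
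for edges of corner polyhedra, where $m=n$. They propose this as a step towards bounds for the faces of general integer hulls.

Our subject is the exponent of $m$.
Let $e_j(n)$ be the infimum of the numbers $e$ such that, for some $C=C(n,e)$, all polytopes $P$ as above satisfy
$f_j(P_I)\le Cm^e\log^C\gamma$. The estimates just mentioned give
\begin{equation}
e_j(n)\le r\left\lfloor\frac n2\right\rfloor,
\qquad\mbox{where}\quad
r=\min\left\{j+1,\left\lfloor\frac n2\right\rfloor\right\}.
\label{eq:trivial}
\end{equation}
We know of no published improvement of (\ref{eq:trivial}), and of no lower bound for $e_j(n)$ that grows faster than linearly in $n$.
The closest lower bounds concern mixed-integer hulls \cite{HOW2015} and convex hulls of unions of polytopes
\cite{KaravelasTzanaki}, \cite{CDF2020}.

Our main result (Corollary~\ref{cor_main}) is that, for all $n\ge4$ and $0\le j\le n-1$,
$$
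\left|\,e_j(n)-\frac r2\left(n-\log^+\frac{r}{\sqrt n}\right)\right|\le 4r.
$$
For facets this gives
$$
e_{n-1}(n)=\frac{n^2}{4}-\frac n8\log n+O(n).
$$
Thus the exponent of $m$ in (\ref{eq:classical}) has the correct leading term, but for large $n$ it is not attainable.
Moreover, (\ref{eq:trivial}) is an equality if $r\le\sqrt{n/14}$, and it is strict if $r>32\sqrt n$ (Corollary~\ref{cor_threshold}).
The coefficients in our examples have $O(\log m)$ bits.
Hence, even for such inputs, listing the facets of $P_I$ requires time $m^{n^2/4-O(n\log n)}$.
We do not determine the term $O(n)$, and we do not try to optimize the power of $\log\gamma$.

The upper bound (Theorem~\ref{th_upper}) is proved as follows.
In Section~\ref{sec_cells} we divide $P$ into cells with the separation property of Shevchenko \cite{Shevchenko1981}.
As in \cite{Chirkov1997} and \cite{ChirkovZolotykh}, we start from a triangulation of $P$.
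A set of vertices is located by the cell of its barycenter; for edges a similar device appears in \cite{CVGMZ2026}.
We also attach to such a set a subspace spanned by short integer vectors.
In Section~\ref{sec_upper} we show that any $r$ vertices forming a boundary simplex can be encoded economically.
Either some of them are specified cheaply by one cell, or one of them lies in a subspace of codimension about $\log(r/\sqrt n)$
that the others determine up to $O(1)$ choices.
The key step is a version, for subspaces of varying direction, of the parity argument of
Doignon, Bell and Scarf \cite{Doignon1973}, \cite{Bell1977}, \cite{Scarf1977}.

The lower bound (Theorem~\ref{th_lower}) starts from polytopes whose planar shadows have
of the order of $m^{\lfloor n/2\rfloor}$ vertices \cite{AmentaZiegler}.
One can combine $r$ such polytopes with the help of $\log r$ binary variables, but then each of them loses $\log r$ dimensions.
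In Section~\ref{sec_shadows} we combine about $\sqrt n$ of them with no loss at all.
They share their auxiliary variables, and random translations remove the unwanted integer points between them.
In Section~\ref{sec_lower} we join these groups by $\log(r/\sqrt n)+O(1)$ binary variables.

\paragraph{Notation}
Logarithms are to the base $2$, and $\log^+x=\max\{0,\log x\}$.
The convex, affine and linear hulls of $X$ are $\conv X$, $\aff X$ and $\lin X$.
We write $S\setminus v$ for $S\setminus\{v\}$.
Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $n$, except in the terms $O(n)$, $O(n\log n)$ and $O(1)$
describing exponents and numbers of variables as $n\to\infty$, where they are absolute.

\section{Cells and short vectors in a polytope\label{sec_cells}}

In this section and the next one $P$ is fixed, and we may assume that $\dim P_I\ge1$.
Let $a^{(1)},\dots,a^{(m)}$ be the rows of $A$. Put
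$$
s_i(x)=b_i+\tfrac12-a^{(i)}x,\qquad P'=\{x:~s_i(x)\ge0~~(i=1,\dots,m)\},\qquad W=\sqrt m\,\log\gamma.
$$
The polytopes $P$ and $P'$ have the same integer points.
We have $s_i\ge\frac12$ on $P$, and Cramer's rule gives $s_i\le H$ on $P'$ for some $H=\gamma^{O(1)}$, $H\ge2$.

\begin{lemma}\label{l_triang} {\rm (Chirkov; see \cite[Lemma 1]{ChirkovZolotykh})}
A $d$-dimensional polytope with at most $m$ facets has a triangulation with $O(m^{\lfloor d/2\rfloor})$ simplexes.
\end{lemma}

The next lemma is a form of the method of \cite{Shevchenko1981}, \cite{HayesLarman1983}, \cite{CHKM1992}.

\begin{lemma}\label{l_cells}
Let $\Lambda$ be an affine subspace of dimension $d$.
Then $P\cap\Lambda$ can be divided into $O(W^d)$ sets, called cells, such that
$s_i(x)\le2s_i(y)$ for all $i$ whenever $x$ and $y$ lie in one cell.
Consequently, $\Lambda$ contains $O(W^d)$ vertices of $P_I$.
\end{lemma}

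\begin{proof}
Triangulate $P'\cap\Lambda$ by Lemma~\ref{l_triang} and assign each point of $P\cap\Lambda$ to a simplex containing it.
Let $\beta_l(x)$ be the barycentric coordinates of $x$ in this simplex, and let $\theta=1/(2(n+1)H)$.
A cell is specified by the simplex and the integers $\lfloor\log_{3/2}(\beta_l(x)+\theta)\rfloor$.
There are at most $d+1$ such integers, and each takes $O(\log\gamma)$ values.
The one belonging to the largest coordinate takes $O(1)$ values. This gives the number of cells.

If $x$ and $y$ lie in one cell, then $\beta_l(x)\le\frac32\beta_l(y)+\frac\theta2$ for all $l$. Therefore
$s_i(x)\le\frac32s_i(y)+\frac14\le2s_i(y)$, that is, $2y-x\in P'$.
If $x$ and $y$ are different integer points, it follows that $y$ is not a vertex of $P_I$.
\end{proof}

From now on $S$ denotes a nonempty set of at most $n$ vertices of $P_I$. Define a norm and a rational subspace by
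$$
\|x\|_S=\max_i\frac{|a^{(i)}x|}{\max_{v\in S}s_i(v)},
\qquad
L(S)=\lin\{x\in\ZZ^n:~\|x\|_S\le\varepsilon\},
\qquad
\varepsilon=\frac{2^{-n}}{n}.
$$
Note that $\|v-u\|_S\le1$ for $u,v\in S$, and that $S'\subseteq S$ implies $L(S')\subseteq L(S)$.

\begin{lemma}\label{l_cosets}
{\rm(a)} The integer points of a ball of radius $R$ in the norm $\|\cdot\|_S$ lie in at most $c(n,R)$ translates of $L(S)$,
where the integer $c(n,R)$ depends only on $n$ and $R$.

{\rm(b)} The number of sets $S$ with $|S|=\sigma$ and $\dim L(S)\le d$ is $O(W^{n+\sigma d})$.
\end{lemma}

\begin{proof}
(a) By the usual volume argument the ball is covered by at most $(1+4R/\varepsilon)^n$ sets of diameter at most $\varepsilon$.
Two integer points in one such set differ by a vector of $L(S)$.

(b) Divide $P$ into $O(W^n)$ cells. Fix a set $S$ of the required kind, with barycenter $p$.
Let $S'$ be any set of $\sigma$ vertices whose barycenter $p'$ lies in the cell of $p$.
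For $v\in S'$ we have $0<s_i(v)\le ns_i(p')\le2ns_i(p)$, whence $\|v-p\|_S\le2n$.
By (a) and Lemma~\ref{l_cells} there are $O(W^d)$ such vertices $v$.
So each cell accounts for $O(W^{\sigma d})$ sets.
\end{proof}

\begin{lemma}\label{l_relation}
If $v\in S$ and $v\in\aff(S\setminus v)+L(S)$, then $v\in\sum_{u\in S\setminus v}\mu_uu+L(S)$,
where the numbers $\mu_u$ belong to a finite set depending only on $n$.
\end{lemma}

\begin{proof}
Give $\RR^n/L(S)$ the quotient norm and put $c=c(n,2)$.
Suppose that $x\in\ZZ^n$ has quotient norm at most $1/c$.
Rounding coefficients in a basis of $L(S)$ made of integer vectors of norm at most $\varepsilon$,
we see that each of $0,x,\dots,cx$ is congruent modulo $L(S)$ to an integer vector of norm at most $1+n\varepsilon\le2$.
By Lemma~\ref{l_cosets}(a) two of them are congruent to each other, so $x\in L(S)$.
Thus different images of integer points in the quotient are more than $1/c$ apart.

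Choose $u_0,\dots,u_d\in S\setminus v$ whose images form an affine basis of the image of $\aff(S\setminus v)$.
Consider the $(K+1)^{d+1}$ integer combinations
$$
k_0(v-u_0)+\sum_{l=1}^dk_l(u_l-u_0)\qquad(0\le k_0,\dots,k_d\le K).
$$
Their images lie in a $d$-dimensional ball of radius $(d+1)K$, which contains $O(K^d)$ images of integer points.
Hence two of the images coincide when $K=K(n)$ is large enough.
In the resulting relation the coefficient of $v-u_0$ is not zero, and we divide by it.
\end{proof}

\begin{lemma}\label{l_carrier}
Let $p=\sum_{v\in S}\lambda_vv$ be a convex combination with all $\lambda_v\ge2^{1-n}$,
and let $p+L(S)$ contain an integer point.
Then the smallest face $G$ of $P_I$ containing $S$ is also the smallest face containing $P_I\cap(p+L(S))$.
\end{lemma}

\begin{proof}
Take a basis $x_1,\dots,x_d$ of $L(S)$ made of integer vectors of norm at most $\varepsilon$.
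We can write $p=z+\sum\theta_lx_l$ with $z\in\ZZ^n$ and $|\theta_l|\le\frac12$.
The integer points $z\pm x_1\pm\dots\pm x_d$ are within distance $\frac32n\varepsilon\le2^{1-n}$ of $p$.
Since $s_i(p)\ge2^{1-n}\max_{v\in S}s_i(v)$, they lie in $P'$, and hence in $P_I$.
The point $p\in G$ is in the relative interior of their convex hull, so they all lie in $G$.
Therefore $p+L(S)\subseteq\aff G$, and $G$ contains $P_I\cap(p+L(S))$.
Conversely, every face containing $p$ contains $S$.
\end{proof}

\section{Upper bounds for the number of faces\label{sec_upper}}

We call $S$ {\em stable} if $|S|\ge2$ and, for every $v\in S$,
$$
L(S\setminus v)=L(S),\qquad v\in\aff(S\setminus v)+L(S).
$$
By Lemma~\ref{l_relation},
\begin{equation}
\mbox{if $S$ is stable and $v\in S$, then $S\setminus v$ determines $v+L(S)$ up to $O(1)$ choices.}
\label{eq:stable}
\end{equation}
Put
$$
d(S)=\codim L(S)+\codim\bigl(\aff S+L(S)\bigr)\le2\codim L(S).
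$$
This number does not decrease when $S$ is replaced by a nonempty subset.
If $|S|\ge2$ and $S$ is not stable, then $d(S\setminus v)>d(S)$ for some $v\in S$.

Let $T$ be a set of at most $n$ vertices of $P_I$. For $v\in T$, let $L_v$ be the intersection of the subspaces $L(B)$
over all stable $B$ with $v\in B\subseteq T$. If there is no such $B$, let $L_v=\RR^n$.
For $S\subseteq T$ put $L^*(S)=\sum_{v\in S}L_v$. If $S$ is stable, then $L^*(S)\subseteq L(S)$.

We call $S\subseteq T$ {\em occupied} if $p+L^*(S)$ contains an integer point for some convex combination
$p=\sum_{v\in S}\lambda_vv$ whose coefficients are positive integer multiples of $2^{1-|S|}$.
Every one-element set is occupied.

\begin{lemma}\label{l_three}
Let $\kappa\ge1$ be an integer and $2^{\kappa+1}\sqrt n\le|T|\le n$. Then at least one of the following holds:

{\rm(A)} $\codim L(S)\ge n/|S|+\kappa$ for some nonempty $S\subseteq T$;

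{\rm(B)} $\codim L_v\ge\kappa$ for some $v\in T$;

{\rm(C)} some $S\subseteq T$ is both stable and occupied.
\end{lemma}

\begin{proof}
Assume that all three statements fail. Throughout the proof, $L^*$ and the word ``occupied'' refer to the original set $T$.

We first show that any $T'\subseteq T$ has at most $2^{\kappa-1}$ occupied subsets that are maximal under inclusion.
For each such subset $S$ fix a point $p_S$ as in the definition, and put $Z_S=(p_S+L^*(S))\cap\ZZ^n$.
The subspace $L^*(S)$ is rational and, since (B) fails, has codimension at most $\kappa-1$.
Its integer points form a direct summand of $\ZZ^n$.
Hence $Z_S$ meets at least $2^{n-\kappa+1}$ of the $2^n$ residue classes modulo $2$.
Suppose that $S\ne S'$ are maximal and that $z\in Z_S$ and $z'\in Z_{S'}$ are congruent modulo $2$. Then
$$
\tfrac12(z+z')\in\bigl(\tfrac12(p_S+p_{S'})+L^*(S\cup S')\bigr)\cap\ZZ^n.
$$
The set $S\cup S'$ is larger than both $S$ and $S'$, so the coefficients of $\frac12(p_S+p_{S'})$
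are positive multiples of $2^{1-|S\cup S'|}$.
Thus $S\cup S'$ is occupied, contrary to maximality.
So the sets $Z_S$ are disjoint modulo $2$, which proves the claim.

Now define $T=T_1\supset T_2\supset\dots$ as follows.
In every maximal occupied subset $S$ of $T_i$ mark one element.
If $|S|\ge2$, then $S$ is not stable, because (C) fails, and we mark an element $v$ with $d(S\setminus v)>d(S)$.
Delete the marked elements to get $T_{i+1}$.
Let $T_t$ be the last nonempty set. By the claim, $|T|\le2^{\kappa-1}t$.

Choose a maximal occupied subset $S_t$ of $T_t$.
For $i=t-1,\dots,1$ extend $S_{i+1}$ to a maximal occupied subset $S_i$ of $T_i$.
The element marked in $S_i$ is not in $S_{i+1}$. Therefore $|S_i|>|S_{i+1}|$ and $d(S_i)<d(S_{i+1})$, and so
$$
|S_i|\ge t-i+1,\qquad d(S_i)\ge i-1.
$$
Let $\sigma=\lceil\sqrt n\,\rceil$. If $t\ge\sigma$, take $i=t-\sigma+1$. Since (A) fails,
$t-\sigma\le d(S_i)<2\sqrt n+2\kappa$.
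Hence in any case $t<3\sqrt n+2\kappa+1\le4\sqrt n$, where we used $2\kappa+1\le2^{\kappa+1}\le\sqrt n$.
This gives $|T|<2^{\kappa+1}\sqrt n$, a contradiction.
\end{proof}

\begin{theorem}\label{th_upper}
Let $n\ge2$ be fixed, $0\le j\le n-1$ and $r=\min\{j+1,\lfloor n/2\rfloor\}$. Then
$$
f_j(P_I)=O\bigl((m\log^2\gamma)^{e}\bigr),
\qquad\mbox{where}\quad
e=\frac r2\left(n-\log^+\frac r{\sqrt n}\right)+2r.
$$
\end{theorem}

\begin{proof}
Order the vertices of $P_I$ and let $\Delta$ be the pulling triangulation of its relative boundary \cite{DRS2010}.
In it, each face is triangulated by joining its first vertex to the triangulations of those of its facets that miss this vertex.
We identify a simplex with its set of vertices.
By construction, every simplex $S\in\Delta$ contains the first vertex of the smallest face of $P_I$ containing $S$.

Let $N_t$ be the number of simplexes of $\Delta$ with $t$ vertices, $N_0=1$. Put
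$$
\kappa_t=\max\left\{0,\left\lfloor\log\frac t{\sqrt n}\right\rfloor-1\right\},
\qquad
E_t=\sum_{l=1}^t(n-\kappa_l).
$$
We prove by induction that $N_t=O(W^{E_t})$ for $t\le n$. Write $\kappa=\kappa_t$.
If $\kappa=0$, it is enough to note that $N_t=O(W^nN_{t-1})$ by Lemma~\ref{l_cells}.
Otherwise Lemma~\ref{l_three} applies to every $T\in\Delta$ with $|T|=t$, and we count the simplexes of each type.

(A) Let $|S|=\sigma$. By Lemma~\ref{l_cosets}(b) with $d=n-n/\sigma-\kappa$, there are $O(W^{\sigma(n-\kappa)})$ choices for $S$.
There are at most $N_{t-\sigma}$ choices for $T\setminus S$.
Since $\kappa_l$ is nondecreasing in $l$, we have $\sigma(n-\kappa)+E_{t-\sigma}\le E_t$.

(B) Fix $T\setminus v$. There are $O(1)$ possibilities for the family of sets $B\setminus v$, where $B$ is stable and $v\in B\subseteq T$.
By (\ref{eq:stable}) there are then $O(1)$ possibilities for the affine subspace $v+L_v=\bigcap_B(v+L(B))$.
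Its dimension is at most $n-\kappa$. By Lemma~\ref{l_cells} we get $O(W^{n-\kappa}N_{t-1})$ simplexes.

(C) Let $p$ be a convex combination showing that $S$ is occupied.
Let $G$ be the smallest face containing $S$, and let $v\in S$ be the first vertex of $G$.
Fix $T\setminus v$. There are $O(1)$ possibilities for $S\setminus v$ and for the coefficients of $p$.
By (\ref{eq:stable}) there are therefore $O(1)$ possibilities for $p+L(S)$.
This subspace contains an integer point, because $L^*(S)\subseteq L(S)$.
By Lemma~\ref{l_carrier} it determines $G$, and hence $v$. We get $O(N_{t-1})$ simplexes.

The induction is complete.
Clearly $f_j(P_I)\le N_{j+1}+1$.
The complex $\Delta$ is a simplicial sphere of dimension at most $n-1$.
By the Dehn--Sommerville equations, each $N_t$ is a linear combination of $N_0,\dots,N_{\lfloor n/2\rfloor}$ with bounded coefficients.
Hence $f_j(P_I)=O(W^{E_r})$ for all $j$.
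Finally, $\kappa_l\ge\log(l/\sqrt n)-2$ and $r!\ge(r/4)^r$ give $E_r\le r(n-\log(r/\sqrt n)+4)$.
Together with $E_r\le rn$ this yields $E_r\le2e$.
\end{proof}

\section{Integer hulls with large shadows\label{sec_shadows}}

The constructions below depend on a large integer $k$.
A rational number is called {\em moderate} if its numerator and denominator are at most $k^{O(1)}$ in absolute value,
where the exponent depends only on $n$.
Points, affine maps and inequalities are moderate if their coefficients are.
A polytope is moderate if it is given by moderate inequalities.

Since the number of variables is bounded, we have three standard facts (see \cite{Schrijver}).
A polytope is moderate if and only if its vertices are.
A positive moderate number is at least $k^{-O(1)}$.
A moderate inequality implied by a feasible moderate system follows from a combination of $O(1)$ of its rows
with moderate nonnegative multipliers. So, if each row is relaxed by $\delta$, the inequality is violated by at most $\delta k^{O(1)}$.

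Let $c_a(t)=(2a+1)t-a(a+1)$ be the affine function that agrees with $t^2$ at $t=a$ and $t=a+1$.
Polytopes with the largest order of shadow size were constructed by Amenta and Ziegler \cite{AmentaZiegler}.
We need a variant with small integer data. It is obtained by repeated folding, in the spirit of \cite{BenTalNemirovski}.

\begin{lemma}\label{l_fold}
Let $1\le h\le n$.

{\rm(a)} There are a polytope $\Gamma\subset\RR^{2h+1}$ given by $O(k)$ moderate inequalities,
three different coordinates $\tau$, $\chi$, $\theta$, and integer points $w(0),\dots,w(k^h)\in\Gamma$ with the following properties.
At $w(a)$ we have $\tau=a$, $\chi=a^2$, $\theta=a\bmod2$. On $\Gamma$ we have $\chi\ge0$.
For $a=0,\dots,k^h-1$ the function $\chi-c_a(\tau)$ is nonnegative on $\Gamma$ and vanishes there exactly on the segment $[w(a),w(a+1)]$.

{\rm(b)} There are a maximum $g(t,z)$ of $O(k)$ moderate affine functions on $\RR\times\RR^{2h-2}$
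and moderate integer points $z(0),\dots,z(k^h)$ such that $g(a,z(a))=a^2$ for all $a$, and
$g(t,z)\ge c_a(t)$ for all $t$, $z$ and $a=0,\dots,k^h-1$.
\end{lemma}

\begin{proof}
(a) Use the variables $t_0,t_1,q_1,\dots,t_h,q_h$, and put $q_0=t_0$.
Let $F_l(\xi)=\xi^2-2t_l\xi+q_l$, and let $\omega_l(\xi)$ be the distance from $\xi$ to the nearest multiple of $2k^{l-1}$.
Define $\Gamma$ by the bounds $0\le t_0\le1$ and $0\le t_l,q_l\le k^{2h}$, and by the linear inequalities
\begin{equation}
F_l(\xi)-F_{l-1}(\omega_l(\xi))\ge0
\qquad(\xi=0,k^{l-1},2k^{l-1},\dots,k^l;~~l=1,\dots,h).
\label{eq:fold}
\end{equation}
Put $\tau=t_h$, $\chi=q_h$, $\theta=t_0$.
Define $w(a)$ by $t_h=a$, $t_{l-1}=\omega_l(t_l)$ and $q_l=t_l^2$.
At this point $F_l(\xi)=(\xi-t_l)^2$, and (\ref{eq:fold}) holds because $\omega_l$ does not increase distances.
Also $t_0=a\bmod2$, because $\omega_l$ preserves parity.

The left side of (\ref{eq:fold}) is affine in $\xi$ between consecutive multiples of $k^{l-1}$.
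So on $\Gamma$ it is nonnegative for all $\xi\in[0,k^l]$.
Put $\xi_h=a+\frac12$ and $\xi_{l-1}=\omega_l(\xi_l)$. All these numbers lie in $\frac12+\ZZ$, and $\xi_0=\frac12$. Thus
\begin{equation}
\chi-c_a(\tau)+\tfrac14=F_h(\xi_h)\ge\dots\ge F_1(\xi_1)\ge F_0(\tfrac12)=\tfrac14.
\label{eq:chain}
\end{equation}
If equality holds, then for each $l$ the left side of (\ref{eq:fold}) vanishes at an interior point of one of the intervals,
hence on the whole interval. This expresses $t_l,q_l$ affinely through $t_{l-1},q_{l-1}$.
So the set where equality holds lies in a segment parametrized by $t_0\in[0,1]$.
It contains $w(a)$ and $w(a+1)$, which are the ends of this segment.

(b) Discard $t_0$ and the bounds on the variables.
Replace the inequalities with $l=1$ by $F_1(\xi)\ge\frac14$ for $\xi=\frac12,\frac32,\dots,k-\frac12$.
The points $w(a)$ remain feasible, and $q_h\ge c_a(t_h)$ follows as in (\ref{eq:chain}).
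Pass to the coordinates $t=t_h$, $q=q_h$ and $z=(t_l,\,hq_l-lq_h)_{1\le l<h}$.
Now $q$ has the coefficient $1/h$ in every inequality, so the system has the form $q\ge g(t,z)$.
Let $z(a)$ be the value of $z$ at $w(a)$.
\end{proof}

Suppose that one coordinate $q$ of a space is distinguished. A face of a polytope is called {\em lower}
if it is the set of minimizers of $q-\ell$, where $\ell$ is an affine function of the other coordinates.
Nonempty faces of lower faces are lower. The next lemma is the main step of the construction.

\begin{lemma}\label{l_group}
Let $N\le n$ and $\rho\ge1$. Suppose that $N\ge14\rho^2$, or that $\rho=1$ and $N\ge3$.
Then there is a polytope $K\subset\RR^N$ given by $O(k)$ moderate inequalities such that
the projection of $K_I$ onto some $2\rho$ coordinates, one of them distinguished, has
$\Omega(k^{\rho\lfloor N/2\rfloor})$ lower faces of each dimension $j=\rho-1,\dots,2\rho-1$.
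\end{lemma}

\begin{proof}
Let $h=\lfloor N/2\rfloor$. We work in $\RR^{2h}$ and add a zero coordinate if $N$ is odd.
If $\rho=1$, intersect the set $\{q\ge g(t,z),~0\le t\le k^h\}$ from Lemma~\ref{l_fold}(b) with a large moderate box,
and project onto $(t,q)$.

Let $\rho\ge2$. Take $\Gamma\subset\RR^u$, $u=8\rho+1$, from Lemma~\ref{l_fold}(a) with $4\rho$ in place of $h$.
Take $g$ from Lemma~\ref{l_fold}(b) with $h'=h-4\rho$ in place of $h$, and put $M=k^{h'}$.
The variables are
$$
(x,q,y)\in\RR^u\times\RR\times\RR^{2h'-2}=\RR^{2h}.
$$
From $2h\ge14\rho^2$ we get
\begin{equation}
2h'-2\ge\rho(u+1).
\label{eq:room}
\end{equation}
We shall choose small parameters $\alpha$, $1/D$, $\delta$, $\zeta$, $\eta$, in this order.
Each is a negative integer power of $k$ whose exponent depends only on $n$.

\smallskip
{\em Step 1: copies of $\Gamma$.}
Denote the first $2\rho-1$ coordinates of $x$ by $\xi_1,\dots,\xi_\rho$, $\lambda_1,\dots,\lambda_{\rho-1}$,
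and put $\lambda_\rho=1-\sum_{i<\rho}\lambda_i$.
Let $E$ be the space of affine functions of these coordinates. The $2\rho$ functions $\xi_i,\lambda_i$ form a basis of $E$.
The projection in the lemma will keep these coordinates and $q$.

For $i=1,\dots,\rho$ we define an invertible affine map $T_i$ of $\RR^u$.
Use the coordinates of $x$, with $\lambda_\rho$ in place of $\lambda_1$ if $i=\rho$.
Send $w$ to the point with
$$
\xi_i=\tau(w),\qquad\lambda_i=1+\alpha\chi(w),
$$
whose other $u-2$ coordinates are the other $u-2$ coordinates of $w$ multiplied by $\alpha$.
Then translate by $\alpha o_i$, where the vector $o_i\in[0,1)^u$, written in the original coordinates, is chosen in Step~2.
The estimates of Step~1 hold for all $o_i$.

Put $\psi_i=\chi\circ T_i^{-1}$ and $\theta_i=\theta\circ T_i^{-1}$. Then $\psi_i=(\lambda_i-1)/\alpha+O(1)$.
On $T_l\Gamma$ with $l\ne i$ we have $|\lambda_i|\le\alpha k^{O(1)}$. So, for small $\alpha$,
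\begin{equation}
\psi_i\ge0\mbox{ on }T_i\Gamma,\qquad\psi_i\le-1\mbox{ on }T_l\Gamma\quad(l\ne i).
\label{eq:psi}
\end{equation}

For a tuple $a=(a_1,\dots,a_\rho)\in\{0,\dots,k^{4\rho}-1\}^\rho$ let
$$
I_i=T_i[w(a_i),w(a_i+1)],\qquad\Sigma_a=\conv(I_1\cup\dots\cup I_\rho).
$$
Consider the map $E\to\RR^{2\rho}$ of evaluation at the ends of the segments $I_i$.
For $\alpha=0$ its matrix is block diagonal with the unimodular blocks
$\left(\begin{smallmatrix}a_i&1\\a_i+1&1\end{smallmatrix}\right)$.
So for small $\alpha$ it is invertible, and the entries of the inverse are at most $k^{O(1)}$ in absolute value.
In particular, $\Sigma_a$ is a simplex with $2\rho$ vertices.

Let $\ell_a\in E$ be the function with $\ell_a(T_iw)=\chi(w)$ for $w=w(a_i),w(a_i+1)$ and all $i$.
Then $\ell_a=\psi_i$ on $I_i$.
For $\alpha=0$ we would have $\chi-\ell_a\circ T_i=\chi-c_{a_i}(\tau)$.
This function is at least $k^{-O(1)}$ at all other vertices of $\Gamma$,
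and passing to $\alpha>0$ changes it on $\Gamma$ by at most $\alpha k^{O(1)}$.
Hence, for small $\alpha$ and every $a$, the function $q-\ell_a(x)$ is nonnegative on
$$
B=\conv\bigcup_{i=1}^\rho\{(x,\psi_i(x)):~x\in T_i\Gamma\},
$$
and it vanishes on $B$ only at points with $x\in\Sigma_a$.

\smallskip
{\em Step 2: the lattice.}
Let $D\ge M$ and $X=(\alpha/D)\ZZ^u$.
Choose $Do_1,\dots,Do_\rho$ independently and uniformly from $\{0,\dots,D-1\}^u$.
Then $T_i$ maps $M^{-1}\ZZ^u$ into $X$.
Call the tuple $a$ {\em good} if $X\cap\Sigma_a\subseteq I_1\cup\dots\cup I_\rho$.
We show that each tuple is good with probability at least $\frac12$.

Let $I_i=[x_i,x_i+d_i]$, where $x_i=T_iw(a_i)$. The vectors $d_i$ are not random. Put
$$
\Lambda_i=X\cap\lin\{d_1,\dots,d_\rho,\,x_2-x_1,\dots,x_i-x_1\}.
$$
Suppose that $\Lambda_i=\Lambda_{i-1}+\ZZ(x_i-x_1)$ for $i=2,\dots,\rho$.
A point of $\Sigma_a$ has the form $\sum(\mu_ix_i+\nu_id_i)$, where $0\le\nu_i\le\mu_i$ and $\sum\mu_i=1$.
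If it belongs to $X$, then all $\mu_i$ are integers, so it lies on one of the segments. Thus $a$ is good.

Hence, if $a$ is not good, then $x_i-x_1\in\Lambda_{i-1}+pX$ for some $i\ge2$ and some prime $p$.
The vectors in the definition of $\Lambda_i$ are then linearly dependent modulo $p$, although they are independent over $\RR$.
So $p$ divides a nonzero minor, of order at most $2\rho-1$, formed from their coordinates in the standard basis of $X$.
These coordinates are at most $Dk^{O(1)}\le D^2$ in absolute value if $D$ is large. Therefore $p\le D^{4\rho}$.

Fix $i$, $p$ and $o_1,\dots,o_{i-1}$. The rank of $\Lambda_{i-1}$ is at most $2\rho-2$.
So the condition $x_i-x_1\in\Lambda_{i-1}+pX$ determines the residues modulo $p$ of at least $6\rho$ coordinates of $Do_i$
from its other coordinates. The probability that $a$ is not good is thus at most
$$
\rho\sum_{2\le p\le D^{4\rho}}\left(\frac1p+\frac1D\right)^{6\rho}
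\le\rho\sum_{p\ge2}\left(\frac5{4p}\right)^{6\rho}+\rho D^{4\rho}\left(\frac5D\right)^{6\rho}<\frac12,
$$
where we treated $p\le D/4$ and $p>D/4$ separately.
Fix $o_1,\dots,o_\rho$ for which at least half of all tuples are good.
The maps $T_i$, the functions $\ell_a$ and the polytope $B$ are now moderate.

\smallskip
{\em Step 3: an approximate description of $B$.}
We use the formulation of Balas \cite{Balas1998}. By (\ref{eq:room}) there is room for the system
$$
y=(w_1,\mu_1,\dots,w_\rho,\mu_\rho,0,\dots,0),\qquad\mu_i\ge0,\qquad\sum\mu_i=1,\qquad w_i\in\mu_i\Gamma,
$$
$$
x=\sum\bigl(T_i(w_i)+(\mu_i-1)T_i(0)\bigr),\qquad q=\sum\chi(w_i).
$$
Write each equation as two inequalities. We get $O(k)$ moderate inequalities in $(x,q,y)$,
and they define a polytope $R_0$ whose projection onto $(x,q)$ is $B$.
Let $\varphi_i(x)$ be the vector $y$ with $w_i=T_i^{-1}x$, $\mu_i=1$ and all other components zero.
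The map $\varphi_i$ is affine, and $(x,\psi_i(x),\varphi_i(x))\in R_0$ for $x\in T_i\Gamma$.

Relax every inequality by $\delta$ to obtain a polytope $R_\delta$. We claim that for small $\delta$ and every $a$
\begin{equation}
(x,q,y)\in R_\delta,\quad x\in X\setminus\Sigma_a\quad\Longrightarrow\quad q-\ell_a(x)\ge\delta.
\label{eq:gap}
\end{equation}
Indeed, the polyhedron $B+\{(0,q):q\ge0\}$ is given by moderate inequalities of two kinds, $\beta(x)\ge0$ and $q\ge\beta(x)$.
On $R_\delta$ each of them is violated by at most $\delta k^{O(1)}$.
The point $x$ is moderate, since it lies in $X$ and in the projection of $R_1$.
So for small $\delta$ it satisfies the inequalities of the first kind exactly.
Let $\bar q$ be the largest value $\beta(x)$ among the inequalities of the second kind.
Then $(x,\bar q)\in B$ and $q\ge\bar q-\delta k^{O(1)}$.
The number $\bar q-\ell_a(x)$ is moderate, and it is positive by Step~1.
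None of the exponents here depends on $\delta$, so (\ref{eq:gap}) follows.

\smallskip
{\em Step 4: the polytope $K$.}
The relaxation allows small changes of all coordinates of $y$, and each of the $\rho$ copies now uses all of them.
Let $K$ be the part of $R_\delta$ where
\begin{equation}
q\ge\psi_i(x)+\eta\,g\left(M\theta_i(x),\frac{y-\varphi_i(x)}{\zeta}\right)\qquad(i=1,\dots,\rho).
\label{eq:fine}
\end{equation}
This adds $O(k)$ moderate linear inequalities.

For integers $0\le a_i<k^{4\rho}$ and $0\le b_i\le M$ let $x$ be the point of $I_i$ with $M\theta_i(x)=b_i$, and put
$$
v_i(a_i,b_i)=\bigl(x,\ \psi_i(x)+\eta b_i^2,\ \varphi_i(x)+\zeta z(b_i)\bigr).
$$
For small $\zeta$ and $\eta$ this point lies in $R_\delta$.
It satisfies the $i$th condition in (\ref{eq:fine}) with equality.
By (\ref{eq:psi}) it satisfies the other conditions if $\eta$ is small enough compared with $\zeta$.
So it lies in $K$. It also lies in the lattice
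$$
\Lambda=X\times(\eta\zeta/M)\ZZ^{2h'-1}.
$$
A moderate rescaling of the coordinates turns $\Lambda$ into $\ZZ^{2h}$.
It therefore remains to count the lower faces of the projection $Y$ of $\conv(K\cap\Lambda)$.

Let $a$ be good and let $1\le b_i\le M-1$ for all $i$.
Let $\ell'\in E$ be the function equal to $c_{b_i}(M\theta_i)$ on $I_i$ for every $i$. Consider
$$
\Phi=q-\ell_a(x)-\eta\ell'(x)
$$
at a point of $K\cap\Lambda$.
If $x\notin\Sigma_a$, then (\ref{eq:gap}) gives $\Phi\ge\delta-\eta k^{O(1)}>0$ for small $\eta$.
Otherwise $x\in I_i$ for some $i$, because $a$ is good. Put $t=M\theta_i(x)\in[0,M]$. By (\ref{eq:fine}),
$$
\Phi\ge\eta\Bigl(\max_{0\le l<M}c_l(t)-c_{b_i}(t)\Bigr)\ge0,
$$
and $\Phi=0$ implies $b_i\le t\le b_i+1$.
Finally, $\Phi$ vanishes at the $2\rho$ points $v_i(a_i,b_i)$, $v_i(a_i,b_i+1)$.
Their projections are affinely independent by Step~1.
Hence they are the vertices of a simplex that is a lower face of $Y$.

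In this simplex take a $j$-dimensional face containing the projections of all the points $v_i(a_i,b_i)$.
Such a projection determines $i$ through the functions $\lambda_l$, and then $(a_i,b_i)$ through $\xi_i$.
So each face is obtained at most $2^\rho$ times.
We get at least $2^{-\rho-1}\bigl(k^{4\rho}(M-1)\bigr)^\rho=\Omega(k^{\rho h})$ lower faces.
\end{proof}

\section{Lower bounds for the number of faces\label{sec_lower}}

We shall join the projections from Lemma~\ref{l_group} and then approximate the projection maps by unimodular ones.
For this we need a quantitative form of the well-known lower semicontinuity of face numbers.

\begin{lemma}\label{l_perturb}
Let $Y$ be the convex hull of moderate integer points $y_i\in\RR^n$.
There is $\delta=k^{-O(1)}$ such that, if each $y_i'$ is within distance $\delta$ of $y_i$,
then $Y'=\conv\{y_i'\}$ satisfies $f_j(Y')\ge f_j(Y)$ for all $j<\dim Y$.
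\end{lemma}

\begin{proof}
Let $F$ be a $j$-dimensional face of $Y$.
Take a moderate affine function $\ell$ that is zero on $F$ and at least $1$ at all $y_i\notin F$.
Take a coordinate projection $\pi:\RR^n\to\RR^j$ that is injective on $F$.
Then $\pi(F)$ contains a ball of radius $\varrho=k^{-O(1)}$.
If $\delta\le\varrho/2$, the concentric ball of radius $\varrho/2$ lies in $\pi(\conv\{y_i':y_i\in F\})$.
On this ball the convex function
$$
\varphi(z)=\min\{\ell(y):~y\in Y',~\pi(y)=z\}
$$
is at most $\delta k^{O(1)}$ in absolute value.

In the concentric ball of radius $\varrho/4$ choose a point $z$ outside the projections of all faces of $Y'$ of dimension less than $j$.
An affine function $\beta$ supporting $\varphi$ at $z$ has coefficients at most $\delta k^{O(1)}$ in absolute value.
The function $\ell-\beta\circ\pi$ is nonnegative on $Y'$. For small $\delta$ it is positive at all $y_i'$ with $y_i\notin F$.

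Let $y^*$ be a vertex of $Y'\cap\pi^{-1}(z)$ minimizing $\ell$, and let $F'$ be the smallest face of $Y'$ containing $y^*$.
Then $\dim F'\le j$, and $\dim F'=j$ by the choice of $z$.
The function $\ell-\beta\circ\pi$ vanishes at $y^*$, hence on $F'$. So $y_i'\in F'$ implies $y_i\in F$.
Write $y^*$ as a convex combination of points $y_i'\in F'$.
The same combination of the points $y_i$ projects within distance $\delta$ of $z$, so it lies in the relative interior of $F$.
Thus $F$ is the smallest face of $Y$ containing $\{y_i:y_i'\in F'\}$, and the map $F\mapsto F'$ is injective.
\end{proof}

\begin{theorem}\label{th_lower}
Let $r$ and $\rho$ be positive integers with $2r\le n$, and let $s=\lceil\log^+(r/\rho)\rceil$.
Suppose that $n-s\ge14\rho^2$, or that $\rho=1$ and $n-s\ge3$.
Then for every large $k$ there is a polytope $P\subset\RR^n$, given by $O(k)$ inequalities with integer coefficients
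of absolute value at most $k^{O(1)}$, such that
$$
f_j(P_I)=\Omega\left(k^{r\lfloor\frac{n-s}2\rfloor}\right)\qquad(j=r-1,\dots,2r-1).
$$
\end{theorem}

\begin{proof}
Put $N=n-s$ and $G=\lceil r/\rho\rceil$, so that $s+1\le G\le2^s$.
Write $r=\rho_1+\dots+\rho_G$ with $1\le\rho_l\le\rho$.
Lemma~\ref{l_group} gives polytopes $K_l\subset\RR^N$ and projections $Y_l\subset\RR^{2\rho_l}$ of their integer hulls.
Choose different points $\beta_1,\dots,\beta_G\in\{0,1\}^s$, the first $s+1$ of which are affinely independent.

We place the polytopes $Y_l$ in subspaces with only the direction $q$ in common, as is done with polygons in \cite{FukudaWeibel}.
In $\RR^N$ reserve one coordinate for $q$, a block of $2\rho_l-1$ coordinates for each $l$, and one extra coordinate for each $l>s+1$.
This takes
$$
1+(2r-G)+(G-s-1)=2r-s\le N
$$
coordinates.
Let $A_l$ be the linear map of $\RR^N$ that moves the distinguished coordinate of $Y_l$ to the position of $q$,
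moves the other coordinates of $Y_l$ to the $l$th block, and discards the remaining ones.
Let $p_l=0$ for $l\le s+1$. For $l>s+1$ let $p_l$ be the unit vector of the extra coordinate of $l$. Put
$$
Y=\conv\{(A_lv+p_l,\,\beta_l):~v\in K_l\cap\ZZ^N,~l=1,\dots,G\}\subset\RR^N\times\RR^s.
$$

For each $l$ take a lower face $F_l$ of $Y_l$, defined by a valid inequality $q-\ell_l\ge0$.
The points $(p_l,\beta_l)$ are affinely independent and the blocks are disjoint.
So there is one affine function on $\RR^n$ that equals $q-\ell_l$ on the copy of $Y_l$ for every $l$.
It defines a face of $Y$, which is the join of the copies of $F_1,\dots,F_G$ and has dimension $\sum(\dim F_l+1)-1$.
Different choices give different faces. Hence $f_j(Y)=\Omega(k^{r\lfloor N/2\rfloor})$ for $r-1\le j\le2r-1$.

We have $A_l=\Pi_lJ_l$, where $\Pi_l$ is a permutation matrix and $J_l$ is a diagonal matrix of zeros and ones.
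The matrix $J_l$ is singular, since $2\rho_l<N$.
Let $C$ be the matrix of a cyclic shift of all $N$ coordinates. For every integer $R$ the matrix
$$
U_l=\Pi_l(RJ_l+C)=RA_l+\Pi_lC
$$
is unimodular, because $\det(RJ_l+C)=R^N\det J_l\pm1=\pm1$. Put $K_l'=U_lK_l+Rp_l$ and
$$
V=\bigcup_{l=1}^G(K_l'\cap\ZZ^N)\times\{\beta_l\}.
$$
After division of the first $N$ coordinates by $R$, the points of $V$ are within distance $k^{O(1)}/R$
of the corresponding points generating $Y$.
By Lemma~\ref{l_perturb}, $f_j(\conv V)\ge f_j(Y)$ for a suitable $R=k^{O(1)}$.

It remains to describe $V$ by inequalities in $(x,\beta)\in\RR^N\times\RR^s$.
Require that $\beta\in[0,1]^s$ and that $x$ lie in a moderate box containing all $K_l'$.
For $\beta'\in\{0,1\}^s$ the function $\|\beta-\beta'\|_1$ is affine on $[0,1]^s$.
For each $\beta'\notin\{\beta_1,\dots,\beta_G\}$ require $\|\beta-\beta'\|_1\ge1$.
For each inequality $ax\le a_0$ of $K_l'$ require $ax\le a_0+R'\|\beta-\beta_l\|_1$,
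where the moderate number $R'$ exceeds $|ax-a_0|$ on the box.
These $O(k)$ moderate inequalities define a polytope $P$ with $P\cap\ZZ^n=V$.
Clearing denominators in each of them separately, we obtain the required system.
\end{proof}

Combining Theorems~\ref{th_upper} and~\ref{th_lower}, we obtain the results stated in the Introduction.

\begin{corollary}\label{cor_main}
Let $n\ge4$, $0\le j\le n-1$ and $r=\min\{j+1,\lfloor n/2\rfloor\}$. Then
$$
-4r\le e_j(n)-\frac r2\left(n-\log^+\frac r{\sqrt n}\right)\le2r.
$$
In particular, for facets, and more generally for all $j\ge\lfloor n/2\rfloor-1$,
$$
e_j(n)=\frac{n^2}4-\frac n8\log n+O(n)\qquad(n\to\infty).
$$
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{th_upper}.
For the lower bound take $\rho=\max\{1,\lfloor\sqrt n/4\rfloor\}$ in Theorem~\ref{th_lower}.
If $\rho=1$, then $s\le r-1$, so $n-s\ge3$.
If $\rho\ge2$, then $n\ge64$ and $s\le\lceil\log(n/4)\rceil\le n/8$, so $n-s\ge7n/8\ge14\rho^2$.
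Thus the theorem applies. Since $\rho\ge\sqrt n/8$, we have $s\le\log^+(r/\sqrt n)+4$. For $j\le2r-1$ we get
$$
e_j(n)\ge r\left\lfloor\frac{n-s}2\right\rfloor\ge\frac r2\left(n-\log^+\frac r{\sqrt n}-5\right).
$$
The only remaining case is $j=n-1$ with $n$ odd.
Passing from $P$ to $P\times[0,1]$ shows that $e_{n-1}(n)\ge e_{n-2}(n-1)$.
So the last lower bound holds with $7$ in place of $5$.
\end{proof}

\begin{corollary}\label{cor_threshold}
Let $n$, $j$, $r$ be as in Corollary~\ref{cor_main}.
If $r\le\sqrt{n/14}$, then $e_j(n)=r\lfloor n/2\rfloor$.
If $r>32\sqrt n$, then $e_j(n)<r\lfloor n/2\rfloor$.
\end{corollary}

\begin{proof}
In the first case $r=j+1$. Use (\ref{eq:trivial}) and Theorem~\ref{th_lower} with $\rho=r$ and $s=0$.
In the second case Theorem~\ref{th_upper} gives $e_j(n)<\frac r2(n-5)+2r=\frac r2(n-1)$.
\end{proof}

\end{document}
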